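# REAL EQUISINGULARITY AND ADDITIVE INVARIANTS: OPTIMAL REGULARITY AND A CONVERSE

Claude

*Autonomous unpublished manuscript*

**Abstract.** The polar invariants of a definable germ are known to be Lipschitz along Verdier strata. We prove that this property characterizes them: an additive, isometry invariant function of germs which is Hölder of exponent $\theta>1/2$ in Verdier families is a linear combination of the polar invariants. For $\theta\le 1/2$, such functions form an infinite-dimensional space in every dimension $n\ge3$. We also obtain the optimal Hölder exponent of the polar invariants along Whitney strata, and an optimal continuity criterion in arbitrary o-minimal structures. Finally we give a real algebraic Whitney stratification which is neither $(a^*)$- nor $(b^*)$-regular.

## 0. Introduction

Fix an o-minimal structure on the real field, for example that of semialgebraic or of globally subanalytic sets, and let $X$ be the germ of a closed definable set at a point of $\mathbb R^n$. Comte and Merle [CM] attach to $X$ the polar invariants $\sigma_0,\dots,\sigma_n$ and the local Lipschitz–Killing curvatures $\Lambda^{loc}_0,\dots,\Lambda^{loc}_n$. They prove that the two sequences have the same linear span, and that they are continuous along the Verdier strata of a subanalytic set. For the density this was due to Comte [Co].

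The strongest results known to us are those of Nguyen and Valette [NV], who followed the work of Valette [Va] on the density. The invariants are continuous along Whitney strata if the structure is polynomially bounded, and they are locally Lipschitz along Verdier strata in every structure. Without polynomial boundedness the density can jump along a Whitney stratum [TV].

Our main result turns the theorem on Verdier strata into an equivalence. For $0<\theta\le1$, let $\mathcal V_n^\theta$ be the space of real functions of germs at $0\in\mathbb R^n$ which are additive, invariant under $O(n)$, and locally Hölder of exponent $\theta$ in every Verdier family. We prove the following (Theorems 2.1 and 3.1).

> *If $\theta>1/2$, then $\sigma_0,\dots,\sigma_n$ is a basis of $\mathcal V^\theta_n$. If $\theta\le1/2$ and $n\ge3$, then $\mathcal V^\theta_n$ is infinite-dimensional.*

For $n\le2$ the first conclusion holds for every $\theta$. Thus the dimension of $\mathcal V_n^\theta$ is known in all cases. In particular, for $n\geq3$, continuity along Verdier strata does not characterize the polar invariants, whereas the Lipschitz property does.

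The model for this statement is the spherical Hadwiger theorem, which [CM] discusses as an open problem. It has since been proved by Knoerr [Kn] and by Wang and Wu [WW]; see also [Lot]. That theorem concerns convex cones and continuity for the Hausdorff metric. The theorem of [BGW] on definable functions also assumes continuity for a topology on the whole space of objects. Here the germs are arbitrary, and the hypothesis bears on one definable family at a time, with a constant that depends on the family. The new part of the proof is the reduction to polyhedral cones, and this is where the threshold $1/2$ appears. On polyhedral cones we use the averaging argument of [WW].

We also sharpen the theorem on Whitney strata. Let $\alpha(r)$ and $\beta(r)$ measure the defects in conditions $(a)$ and $(b)$ at distance $r$ from the stratum. Theorem 1.1 gives, for all small $r$,
$$|\sigma_i(X_y)-\sigma_i(X_{y'})|\le C\Big(\frac{\alpha(r)}{r}\,|y-y'|+\int_0^r\beta(t)\,\frac{dt}{t}\Big).$$
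In a polynomially bounded structure the invariants are therefore Hölder along Whitney strata. In any structure they are continuous as soon as the integral converges. The exponent and the integral condition are both optimal (Proposition 1.3).

The method of [CM] goes through the equisecability of generic polar varieties, and one may ask whether Whitney's condition is enough for it. This leads to the questions whether $(b)$ implies $(a^*)$ or $(b^*)$ in real subanalytic geometry. Navarro Aznar and Trotman [NT] answered yes along one-dimensional strata, and [CM, Section 4] records the general case as open. Theorem 4.1 answers no to both.

**Contents.** Section 1 proves the estimate above and its optimality. Section 2 proves the characterization, passing from germs to cones (2-a) and from cones to polyhedral cones (2-b). Section 3 constructs the new invariants of exponent $1/2$. Section 4 contains the example on $(a^*)$ and $(b^*)$. The appendix treats polyhedral cones.

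**Notation.** Sets, families and maps between spaces are definable unless otherwise stated; see [Dr] for the basic theory. We fix an integer $p\ge2$, and strata are of class $C^p$. The results hold for every $p$, but the finiteness of $p$ is used in Section 2. We do not impose the frontier condition, since the connected components of Whitney strata always satisfy it. We write $S_r$ for the sphere of centre $0$ and radius $r$, and $G(j,n)$ for the Grassmannian. The letter $C$ denotes constants which may change from line to line.

A *germ* is the germ at $0$ of a closed subset of $\mathbb R^n$ containing $0$. An *invariant* is a real function $I$ of germs. It is *additive* if $I(X\cup X')+I(X\cap X')=I(X)+I(X')$.

Let $U\subset\mathbb R^k$ be open and put $Y=U\times\{0\}\subset U\times\mathbb R^n$. A *Whitney family* is a closed subset $\mathcal X$ of a neighbourhood of $Y$, together with a Whitney stratification of which $Y$ is a stratum. A *Verdier family* is defined likewise, with condition $(w)$. The germ of the fibre over $y$ is $X_y$. An invariant is *$\theta$-regular* if $y\mapsto I(X_y)$ is locally Hölder of exponent $\theta$ for every Verdier family.

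This setting contains that of [CM], as observed in [NV]. If $\gamma$ parametrizes a stratum of a set $X$, the germs of $X$ along that stratum form the family $\{(y,x):\gamma(y)+x\in X\}$. This family is Whitney or Verdier when the stratification of $X$ is.

Besides Thom's first isotopy lemma [Ma], we use three standard facts.

- **(F1)** Every definable set has a Verdier stratification, and $(w)$ implies $(b)$ [Loi].
- **(F2)** Conditions $(b)$ and $(w)$ are preserved by products, and by inverse images under $C^p$ maps transverse to the strata [OT]. Condition $(w)$ is also preserved by a $C^p$ map $\Phi$ whose restriction to the stratified set is injective with locally Lipschitz inverse. Indeed, $(w)$ says that a unit vector tangent to the small stratum at $x'$ is within $C|x-x'|$ of a vector tangent to the large stratum at $x$, and $d\Phi$ preserves this property.
- **(F3)** In a definable family of sets of dimension at most $l$, the $l$-volume inside a ball of radius $\rho$ is at most $C\rho^l$. In a bounded definable family of nowhere dense subsets of $\mathbb R^d$, the $t$-neighbourhoods have volume at most $Ct$ for bounded $t$ [NV, Section 3].

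Finally we fix a smoothed maximum $\mathrm M(s,r)$ on $\mathbb R\times[0,\infty)$. It is semialgebraic, positively homogeneous of degree one, and positive and of class $C^p$ off the origin, with
$$\mathrm M(s,r)=|s|\ \text{ if } r\le |s|,\qquad \mathrm M(s,r)=r\ \text{ if } r\ge2|s|.$$
Its first derivatives are bounded.

## 1. Variation of the polar invariants along a stratum

### 1-a. An estimate for plane sections

For a germ $X$ and $V\in G(j,n)$, put
$$e_X(V)=\lim_{r\to0}\chi(X\cap V\cap S_r).$$
In a definable family these Euler characteristics are definable and take finitely many values. Let $\ell_j(X)$ be the mean of $e_X$ over $G(j,n)$, with $\ell_0=0$. Then $\sigma_0=1$ and
$$\sigma_i=\tfrac12(\ell_{n-i}+\ell_{n-i+1})\qquad(1\le i\le n).\tag{1}$$
For cones this is in [CM, Section 3-a]. In general it follows by summation from the formulas of Dutertre recalled in [Du, Theorems 3.5 and 3.8]. By (1), $\sigma_i$ is additive and $O(n)$-invariant, it vanishes in dimension less than $i$, and $\sigma_i(\mathbb R^i)=1$. The $\Lambda^{loc}_i$ are linear combinations of the $\sigma_i$ ([CM, Theorem 3.1], [Du, Theorem 3.4]).

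Let $\mathcal X$ be a Whitney family and $K\subset U$ a closed ball. Consider the unit vectors $(\eta,\xi)\in\mathbb R^k\times\mathbb R^n$ normal to the strata at points $(y,x)$ with $y\in K$ and $|x|=r$. Put
$$\alpha(r)=\sup|\eta|,\qquad \beta(r)=\sup\frac{|\langle\xi,x\rangle|}{r},$$
an empty supremum being $0$. These functions are definable, and they tend to $0$ with $r$ by $(a)$ and $(b)$. In a Verdier family, $\alpha(r)\le Cr$.

**Theorem 1.1. —** *Let $1\le j\le n$ and $m=\dim G(j,n)$. There are $C,r_0>0$ such that, for $y,y'\in K$, $0<r\le r_0$, and every ball $B\subset G(j,n)$ of radius $\rho$,*
$$\int_B|e_{X_y}-e_{X_{y'}}|\le C\rho^{m-1}\Big(\frac{\alpha(r)}{r}|y-y'|+\int_0^r\beta(t)\frac{dt}t\Big).$$
*For a Verdier family, the expression in parentheses may be replaced by $|y-y'|$.*

**Proof.** Choose $r_0$ so that $\alpha,\beta\le1/2$ on $(0,r_0]$, and put $e_{y,r}(V)=\chi(X_y\cap V\cap S_r)$. Let $D_{y,r}$ be the set of planes $V$ such that $\{y\}\times(V\cap S_r)$ is not transverse to the strata.

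If $V\in D_{y,r}$, there is a point $(y,x)$ of a stratum, with $x\in V\cap S_r$, and a unit normal $(\eta,\xi)$ at this point such that
$$\xi=\lambda\frac xr+\xi',\qquad \xi'\perp V.$$
Since $|\eta|\le1/2$ and $|\lambda|\le1/2$, we have $|\xi'|\ge1/2$. In particular the whole sphere $\{y\}\times S_r$ is transverse to the strata. So $D_{y,r}$ is empty if $j=n$, and has dimension less than $m$ in general, by Sard's theorem.

Let $s\mapsto(y(s),r(s))$, $0\le s\le1$, be a segment in $K\times(0,r_0]$, and let $W=\bigcup_sD_{y(s),r(s)}$. For $V\notin W$, the isotopy lemma shows that $e_{y(s),r(s)}(V)$ does not depend on $s$. We now bound the volume of $W\cap B$.

For $V\in W$ choose definably $s(V)$, $x(V)$ and a unit normal as above. Off a set of dimension less than $m$, the set $W$ is open, $s(V)$ and $x(V)$ are $C^1$, and the stratum is locally constant. At such a point put $\omega=x/r$ and $n_0=\xi'/|\xi'|$. Let $V_t$ be the image of $V$ under the rotation of angle $t$ in the plane $(\omega,n_0)$. This is a curve of unit speed in the Grassmannian, and we denote by a dot the derivative along it at $t=0$.

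The vector $n_0\cos t-\omega\sin t$ is orthogonal to $V_t$, hence to $x(V_t)$. Differentiation gives $\langle n_0,\dot x\rangle=r$. Also $\langle\omega,\dot x\rangle=r'(s)\dot s$. Since $(\eta,\xi)$ is normal to the stratum,
$$\big(\langle\eta,y'(s)\rangle+\lambda r'(s)\big)\dot s+|\xi'|\,r=0.$$
Therefore
$$1\le2v(s(V))\,|\nabla s(V)|,\qquad\text{where}\quad v(s)=\frac{\alpha(r(s))|y'(s)|+\beta(r(s))|r'(s)|}{r(s)}.$$
The level sets of $V\mapsto s(V)$ lie in the sets $D_{y,r}$. The coarea formula and (F3) give
$$\operatorname{vol}(W\cap B)\le2\int_0^1v(s)\,\mathcal H^{m-1}(D_{y(s),r(s)}\cap B)\,ds\le C\rho^{m-1}\int_0^1v(s)\,ds,$$
with $C$ independent of the segment. As the $e_{y,r}$ are uniformly bounded, the same bound holds for the integral over $B$ of the absolute difference of their values at the two ends.

Apply this to the three segments joining successively $(y,r')$, $(y,r)$, $(y',r)$ and $(y',r')$. Letting $r'\to0$ gives the first assertion, by dominated convergence. In the Verdier case, use only the middle segment and let $r\to0$. ∎

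**Corollary 1.2. —** *Let $I$ be a linear combination of the $\sigma_i$, and consider $y\mapsto I(X_y)$ on $K$.*

(i) *If $\int_0\beta(t)\,dt/t<\infty$, this function is continuous.*

(ii) *If $\alpha(r)=O(r^a)$ and $\beta(r)=O(r^b)$, with $0<a\le1$ and $b>0$, it is Hölder of exponent $b/(1+b-a)$. In a polynomially bounded structure such $a,b$ always exist.*

(iii) *In a Verdier family it is Lipschitz.*

**Proof.** Use (1) and Theorem 1.1 with $B=G(j,n)$. For (i), choose $r$ first and then let $y'\to y$. For (ii), take $r=|y-y'|^{1/(1+b-a)}$. The last sentence of (ii) is Łojasiewicz's inequality. ∎

Assertion (iii) is the theorem of [NV]. Section 3 will need its version on small balls, given in Theorem 1.1.

### 1-b. Optimality

**Proposition 1.3. —** (i) *For rational $0<a\le1$ and $b>0$, there is a semialgebraic Whitney family with $\alpha=O(r^a)$ and $\beta=O(r^b)$ along which $\sigma_2$ has no Hölder exponent greater than $b/(1+b-a)$.*

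(ii) *Let $\beta_0$ be an increasing definable function with $\beta_0(0^+)=0$ and $\int_0\beta_0(t)\,dt/t=\infty$. In an o-minimal expansion of the structure, there is a Whitney family with $\beta=O(\beta_0)$ along which $\sigma_2$ is discontinuous.*

**Proof.** Let $\psi(y,u)\ge0$ be bounded and of class $C^p$ for $u>0$, with $y\in\mathbb R$. Stratify
$$\mathcal X=Y\cup\{(y,u,v):u>0,\ 0\le v\le u(1+\psi(y,u))\}$$
by $Y$, the two boundary surfaces and the interior. On $\mathcal X$, $u$ is comparable to $|(u,v)|$. The upper surface has normal $(-u\psi_y,\,-1-\psi-u\psi_u,\,1)$. Thus $\alpha$ is controlled by $u|\psi_y|$ and $\beta$ by $u|\psi_u|$, and the family is Whitney if both tend to $0$ uniformly with $u$. Moreover
$$2\pi\,\sigma_2(X_y)=\arctan(1+\psi(y,0^+)).$$

For (i), put $\gamma=b/(1+b-a)\le1$ and $\psi=\mathrm M(|y|^\gamma,u^b)$. Then $u|\psi_u|\le Cu^b$. The derivative $\psi_y$ vanishes unless $2|y|^\gamma\ge u^b$, and there $u|\psi_y|\le Cu|y|^{\gamma-1}\le Cu^a$. Finally $\psi(y,0^+)=|y|^\gamma$.

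For (ii), put $B(u)=\int_u^{u_0}\beta_0(t)\,dt/t$ with $u_0$ small. This function is definable in the Pfaffian closure of the structure, which is o-minimal [Sp]. Let $\kappa$ be a nondecreasing semialgebraic $C^p$ function equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put
$$\psi(y,u)=\kappa\big(B(u)-B(|y|)\big),\qquad \psi(0,u)=0.$$
Then $\psi=0$ for $|y|\le u$, and $u|\psi_u|\le C\beta_0(u)$. For $|y|\ge u$,
$$u|\psi_y|\le C\frac u{|y|}\beta_0(|y|)\le C\max\big(\beta_0(\sqrt u),\sqrt u\big).$$
The family is therefore Whitney. But $\psi(y,0^+)$ equals $1$ for $y\ne0$ and $0$ for $y=0$. ∎

The example in (ii) is in the spirit of that of [TV].

## 2. Characterization of the polar invariants

**Theorem 2.1. —** *Let $1/2<\theta\le1$, or $0<\theta\le1$ if $n\le2$.*

(i) *An additive $\theta$-regular invariant which vanishes on convex polyhedral cones is zero.*

(ii) *The invariants $\sigma_0,\dots,\sigma_n$ form a basis of $\mathcal V_n^\theta$.*

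Assertion (i) requires no group invariance. The proof occupies the rest of this section.

### 2-a. From germs to cones

Let $M$ be a Euclidean space or a sphere. A *valuation* on $M$ is a finitely additive real function on its bounded definable subsets.

**Definition 2.2.** Let $E\subset\mathbb R^k$ be a bounded open box. A *motion* over $E$ is a bounded, relatively closed set $\mathcal L\subset E\times M$ with a Verdier stratification such that, at every point, each $\partial/\partial s_i$ lifts to a vector of norm at most $C$ tangent to the stratum. Equivalently, $|\eta|\le C'|\xi|$ for every normal $(\eta,\xi)$ to a stratum. We denote the fibres by $L_s$.

A valuation $\mu$ has *property $(H_\theta)$* if, for every motion, $s\mapsto\mu(L_s)$ is Hölder of exponent $\theta$ on the whole of $E$.

The sets $L_s$ may degenerate at the boundary of $E$, and uniformity up to that boundary is what we shall use.

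**Remark 2.3.** Let $\Delta$ be the standard simplex of $\mathbb R^d$. The $d$-simplices in a fixed ball are of the form $a+A\Delta$, with $a$ and $A$ bounded and $A$ invertible. Gaussian elimination with pivoting gives $A=\Pi LT$. Here $\Pi$ is a permutation matrix, $L$ is lower unitriangular with entries in $[-1,1]$, and $T$ is upper triangular and bounded, with nonzero diagonal.

Once $\Pi$ and the signs of that diagonal are fixed, the entries of $a,L,T$ range in a box on which $A$ stays invertible. All these simplices therefore belong to finitely many motions.

**Lemma 2.4. —** *Given finitely many bounded $C^p$ submanifolds of $(0,1)\times\mathbb R^q$, there are $\epsilon_0>0$ and a $C^p$ function $\lambda$ on $(0,\epsilon_0)$ with $\lambda(0^+)=0$ and $\lambda'\ge1$, such that*
$$|\eta|\le\lambda'(\epsilon)|\xi|$$
*for every normal $(\eta,\xi)$ at a point $(\epsilon,x)$ with $\epsilon<\epsilon_0$.*

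**Proof.** Let $v(\epsilon)\in[0,\infty]$ be the supremum of $|\eta|/|\xi|$ over the nonzero normals at level $\epsilon$. We may assume that $v>0$ near $0$. Choose definably a point $(\epsilon,x(\epsilon))$ and a nonzero normal there with
$$|\eta|\ge\min(v/2,1/\epsilon)\,|\xi|.$$
For small $\epsilon$, this curve is $C^p$, lies in one of the manifolds, and has monotone coordinates. Then $\eta+\langle\xi,x'\rangle=0$, so $\xi\neq0$ and $\min(v/2,1/\epsilon)\le|x'|$. The function $|x'|$ is definable and integrable, hence less than $1/\epsilon$ near $0$. Thus $v\le2|x'|$, and we take $\lambda(\epsilon)=\epsilon+2\sum_i|x_i(\epsilon)-x_i(0^+)|$. ∎

Let $I$ be an additive invariant with $I(\{0\})=0$. For compact $L\subset S^{n-1}$, let $\mu(L)$ be the value of $I$ on the cone over $L$. An additive function on a lattice of sets extends to the Boolean algebra it generates [KR, Chapter 2]. So $\mu$ extends to a valuation on $S^{n-1}$.

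**Proposition 2.5. —** *If $I$ is $\theta$-regular, then $\mu$ has property $(H_\theta)$, and for every germ $X$,*
$$I(X)=\lim_{r\to0}\mu\big(r^{-1}(X\cap S_r)\big).$$

**Proof.** Let $\mathcal L\subset E\times S^{n-1}$ be a motion, and let $g:U\times(0,r_0)\to E$ be a $C^p$ map with $\partial_yg$ bounded. We claim that
$$\mathcal X=Y\cup\{(y,r\omega):0<r<r_0,\ \omega\in L_{g(y,r)}\}$$
is a Verdier family.

The map $(y,r\omega)\mapsto(g(y,r),\omega)$ is transverse to the strata of $\mathcal L$, because they submerse onto $E$. By (F2), their inverse images form a Verdier stratification of $\mathcal X\setminus Y$. The normals to these strata are the pull-backs of the normals $(\eta,\xi)$ to $\mathcal L$. Such a pull-back has $y$-component $\eta\circ\partial_yg$, of norm at most $C|\xi|$, and $x$-component of norm at least $|\xi|/r$. This is condition $(w)$ along $Y$, and the claim follows.

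Now let $s^0\in\overline E$. If $s^0_i$ is interior to the $i$-th side of $E$, put $g_i=s^0_i+y_i$. Otherwise put $g_i=s_i^0\pm\mathrm M(y_i,r)$, with the sign pointing into $E$. For $(y,r)$ small this defines a map $g$ as above.

Suppose that $y_i>0$ for all indices of the second kind. Then $g(y,r)$ equals a constant $s$ for small $r$, and $X_y$ is the cone over $L_s$. The map $y\mapsto s$ is an isometry, and it reaches every point of $E$ near $s^0$. Hence $\mu(L_s)$ is $\theta$-Hölder on the trace on $E$ of a neighbourhood of $s^0$. Compactness of $\overline E$ gives $(H_\theta)$.

Finally, take a Verdier stratification of a representative of $X\setminus\{0\}$ and write it in polar coordinates. By Lemma 2.4, the sets $r^{-1}(X\cap S_r)$ form a motion in the parameter $s=\lambda(r)$. Take $g(y,r)=\mathrm M(y,\lambda(r))$. Then $X_0=X$, while for $y>0$ the germ $X_y$ is the cone over the fibre $s=y$. The limit formula is the continuity of $I(X_y)$ at $y=0$. ∎

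### 2-b. From cones to polyhedral cones

**Proposition 2.6. —** *Let $\mu$ be a valuation on $\mathbb R^N$ with property $(H_\theta)$, where $\theta>1/2$. If $\mu$ vanishes on all convex polytopes, then $\mu=0$. For $N\le1$, no condition on $\theta$ is needed.*

**Proof.** We use induction on $N$. For $N\le1$, bounded definable sets are finite unions of points and intervals, and the result is clear. Let $N=d+1\ge2$, and let $(u,z)\in\mathbb R^d\times\mathbb R$ be any orthonormal coordinates.

By induction, $\mu$ vanishes on the subsets of every affine hyperplane. For the same reason, each valuation $K\mapsto\mu(K\times[z_1,z_2])$ on $\mathbb R^d$ vanishes.

For a bounded set $K\subset\mathbb R^d$ and a bounded function $f$ on $K$, let $\Gamma(f,K)$ denote either the graph of $f$ or the set
$$\{(u,z):u\in K,\ z_0\le z\le f(u)\},\qquad z_0<\inf_Kf.$$
We treat the two cases together and put $\nu(f,K)=\mu(\Gamma(f,K))$. By the preceding paragraph, this number does not depend on $z_0$, and it is zero if $K$ lies in a hyperplane. It is additive in $K$. We prove that it vanishes for successively larger classes of functions.

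We shall use the following motions. Let $a(s)$, $A(s)\in GL_d(\mathbb R)$ and $F(s,v)$ be of class $C^p$, for $s$ in a box and $v\in\Delta$. Assume that they and their first derivatives in $s$ are bounded. For $z_0$ sufficiently negative, the sets parametrized by
$$(v,t)\longmapsto\big(a(s)+A(s)v,\ z_0+t(F(s,v)-z_0)\big),\tag{2}$$
with $t\in[0,1]$ or with $t=1$, form a motion. Indeed, the images of the faces form a Verdier stratification by (F2), and differentiation in $s$ gives bounded lifts.

*Step 1: $\nu(P,K)=0$ for a polynomial $P$ and a polytope $K$.*

Fix a bound on the degree and a number $R$. Let $\Sigma=a+A\Delta$ be a $d$-simplex in the ball of radius $R$, and let $P,Q$ be polynomials of the given degree bounded by $R$ on $\Sigma$. Then
$$|\nu(P,\Sigma)-\nu(Q,\Sigma)|\le C\sup_\Sigma|P-Q|^\theta,\tag{3}$$
with $C$ independent of $\Sigma,P,Q$. To see this, use (2) with the parameters of Remark 2.3 and the coefficients of the polynomial $F(v)=P(a+Av)$. Only finitely many boxes are needed, and the norm of the coefficients is equivalent to the supremum norm on $\Delta$.

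By polarization, every polynomial can be written
$$P=P_0+\sum_{i=1}^Jg_i(l_i(u)),$$
where $P_0$ is affine, the $l_i$ are nonzero linear forms, and the $g_i$ are polynomials in one variable. We prove the assertion by induction on $J$, for all $P_0$ and $K$. If $J=0$, then $\Gamma(P,K)$ is a polytope.

Let $J\ge1$ and $\dim K=d$. The hyperplanes $l_J\in h\mathbb Z$ cut $K$ into $O(1/h)$ polytopes. These have a bounded number of facets, so each can be triangulated with a bounded number of simplices. On the piece where $ih\le l_J\le(i+1)h$, replace $g_J$ by its tangent affine function at $ih$. The resulting polynomial $Q$ differs from $P$ by $O(h^2)$ on this piece, and $\nu(Q,\cdot)$ vanishes on polytopes by induction on $J$. Summing (3), we obtain
$$|\nu(P,K)|\le Ch^{2\theta-1}.$$
Since $\theta>1/2$, the right side tends to $0$ with $h$.

*Step 2: $\nu(f,K)=0$ for $f$ of class $C^{2d+p}$ on $\mathbb R^d$ and every bounded $K$.*

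Let $T_a$ be the Taylor polynomial of $f$ at $a$ of degree $2d-1$, so that $f(a+x)=T_a(x)+O(|x|^{2d})$. Fix $A\in GL_d(\mathbb R)$ and put
$$w(a,h,v)=h^{-2d}\big(f(a+hAv)-T_a(hAv)\big).$$
This function is definable. The integral form of the remainder shows that it extends to a $C^p$ function across $h=0$.

Apply (2) to the simplices $a+hA\Delta$ and to $F=T_a(hAv)+\tau w(a,h,v)$, with $a$ in a bounded box, $0<h<1$ and $|\tau|<1$. The value $\tau=h^{2d}$ gives $f$, and $\tau=0$ gives a polynomial. By Step 1 and $(H_\theta)$,
$$|\nu(f,a+hA\Delta)|\le Ch^{2d\theta}.$$
The standard edgewise subdivision cuts a $d$-simplex into $k^d$ simplices $a+k^{-1}A\Delta$, where $A$ ranges over a finite set independent of $k$. The value of $\nu(f,\cdot)$ on the simplex is therefore $O(k^{d-2d\theta})$ for every $k$, hence zero.

Thus $\nu(f,\cdot)$ vanishes on polytopes. It also has property $(H_\theta)$: if the $K_s$ form a motion, so do the $\Gamma(f,K_s)$, by (F2) and because $df$ is bounded on bounded sets. The induction on $N$ gives $\nu(f,\cdot)=0$.

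*Step 3: $\nu(f,K)=0$ for $f$ Lipschitz on $\mathbb R^d$ and every bounded $K$.*

By additivity we may assume that $K$ is compact. A continuous definable function on an open set can be approximated, within any positive continuous definable tolerance, by a definable function of any given finite differentiability class [Es]. So there is $F$ of class $C^{2d+p}$ on $(0,1)\times\mathbb R^d$ with $|F(\epsilon,u)-f(u)|<\epsilon$. For $0<\epsilon<1$ and $|\tau|<1$, put
$$G(\epsilon,\tau,u,z)=z+\tau\,\frac{F(\epsilon,u)-z}{\epsilon},\qquad f_{\epsilon,\tau}(u)=G(\epsilon,\tau,u,f(u)).$$
Then $|f_{\epsilon,\tau}-f|\le1$. Take $z_0<\min_Kf-1$, and let $Z$ be the graph of $f|_K$, with a Verdier stratification.

The total space of the sets $\Gamma(f_{\epsilon,\tau},K)$ is the image of $(0,1)\times(-1,1)\times Z\times[0,1]$, or of its part $t=1$, under the $C^p$ map
$$(\epsilon,\tau,u,z,t)\longmapsto\big(\epsilon,\tau,u,\ z_0+t(G-z_0)\big).$$
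Because $f$ is Lipschitz, this map is injective with locally Lipschitz inverse on that set. By (F2), the total space inherits a Verdier stratification.

Write its normals as $(\eta_\epsilon,\eta_\tau,\xi)$. Since $|\partial_\tau f_{\epsilon,\tau}|\le1$, we have $|\eta_\tau|\le|\xi|$. Lemma 2.4, with $(\tau,u,z)$ as space variable, then gives $|\eta_\epsilon|\le2\lambda'(\epsilon)|\xi|$ for small $\epsilon$. So we have a motion in the parameters $(\lambda(\epsilon),\tau)$. Comparing $\tau=0$ with $\tau=\epsilon$, we get
$$|\nu(f,K)-\nu(F(\epsilon,\cdot),K)|\le C\epsilon^\theta.$$
The second term vanishes by Step 2, and we let $\epsilon\to0$.

*Step 4: conclusion.*

We use Kurdyka's decomposition into L-regular cells [KP]. It shows that a bounded definable set is a finite disjoint union of sets which, each in suitable orthonormal coordinates, have one of the forms
$$\{u\in K,\ z=f(u)\},\qquad\{u\in K,\ f(u)<z<g(u)\},$$
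with $f<g$ definable and Lipschitz on $K$. Such a function extends to $\mathbb R^d$, with the same properties, by the formula $\inf_{v\in K}(f(v)+C|u-v|)$. A set of the first form is a graph. A set of the second form is the subgraph of $g$, minus the subgraph of $f$, minus the graph of $g$. By Step 3, $\mu$ vanishes on both. ∎

**Proof of Theorem 2.1.** (i) The point $\{0\}$ is a polyhedral cone, so the valuation $\mu$ of Section 2-a is defined. It has property $(H_\theta)$ by Proposition 2.5.

Central projection identifies an open hemisphere with $\mathbb R^{n-1}$. It sends motions of $\mathbb R^{n-1}$ to motions of the sphere, and polytopes to spherical polytopes. By Proposition 2.6, $\mu$ vanishes on the relatively compact subsets of every open hemisphere, and hence everywhere. The limit formula of Proposition 2.5 gives $I=0$.

(ii) The $\sigma_i$ belong to $\mathcal V_n^\theta$ by Corollary 1.2. They are independent, because the matrix $(\sigma_i(\mathbb R^j))$ is unitriangular. By Corollary A.2, every $I\in\mathcal V_n^\theta$ agrees on convex polyhedral cones with a linear combination of the $\sigma_i$. Apply (i) to the difference. ∎

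## 3. The exponent 1/2

**Theorem 3.1. —** *For $n\ge3$, the space $\mathcal V_n^{1/2}$ contains an infinite-dimensional subspace of invariants which vanish on convex polyhedral cones.*

The idea is to integrate a function of the curvature over the discontinuities of $e_X$, instead of integrating $e_X$ itself.

Let $\phi\in C_c^\infty((0,\infty))$, not necessarily definable. For a symmetric bilinear form $Q$ on a Euclidean space, put
$$\Phi(Q)=\operatorname{tr}(Q)\,\phi(|Q|^2).$$
This function is smooth, odd and compactly supported.

Let $e$ be a definable integer-valued function on $S^{n-1}$. It is locally constant off a $C^2$ hypersurface $\Sigma$ and a set of codimension at least two. Put
$$J(e)=\int_\Sigma(e^--e^+)\,\Phi(\mathrm{II})\,d\mathcal H^{n-2}.$$
Here $e^\pm$ are the values on the two sides of $\Sigma$, and $\mathrm{II}$ is the second fundamental form for the normal pointing to the side $+$. The integrand does not depend on the choice of sides. The integral does not depend on $\Sigma$, is additive in $e$, and is $O(n)$-invariant.

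**Lemma 3.2. —** *For a definable family $(A_s)$ of subsets of $S^{n-1}$ there is $C$ with the following property. If $0<\delta\le1$ and $A_s$ contains no ball of radius $\delta$, then $|J(1_{A_s})|\le C\sqrt\delta$.*

**Proof.** Insert in the integral a finite smooth partition of unity on the manifold of hyperplanes tangent to $S^{n-1}$. We may then treat one term, supported over the interior of a cube in a semialgebraic chart $(u,z)\in\mathbb R^{n-2}\times\mathbb R$, and supported on non-vertical hyperplanes.

On the graph of a function $h$, with the upward normal, this term is the integral of $\Psi(j^2h(u))\,du$. Here $\Psi$ is a fixed smooth function with compact support on the space of $2$-jets. Choose $R\ge1$ such that $\Psi=0$ on the jets whose gradient has norm at least $R$.

By $C^3$ cell decomposition with parameters, it suffices to consider a definable family of open cells
$$\{u\in T,\ g(u)<z<h(u)\}$$
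in the cube. After changing $\delta$ by a constant factor, we may assume that the cell contains no Euclidean ball of radius $\delta$, and that $\delta\le1$. Vertical walls contribute nothing, so we must bound
$$\int_T\big|\Psi(j^2h)-\Psi(j^2g)\big|\,du.\tag{4}$$

Put $w=h-g$. Let $Z$ be the union of the boundaries of $T$ and of its subsets defined by each of the conditions
$$|\nabla g|<R,\qquad|\nabla h|<R,\qquad w>10R\delta,\qquad\pm\partial_v^kw>0\quad(1\le k\le3),$$
where $v$ runs over the coordinate vectors and their pairwise sums. The sets $Z$ are nowhere dense and form a definable family with parameters $s,\delta$.

Let $u\in T$ be a point where the integrand of (4) is nonzero and $t=\operatorname{dist}(u,Z)\ge\sqrt\delta$. Each condition above holds either everywhere or nowhere on the open ball $B(u,t)$. One of $g,h$ is therefore $R$-Lipschitz on this ball. If $w>10R\delta$ there, the cell would contain a ball of radius $\delta$. Hence $0<w\le10R\delta$ on $B(u,t)$.

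For $k=1,2$, the function $\partial_v^kw$ is monotone and of constant sign on the segment $u+\tau v$, $|\tau|\le t/4$. On one half of this segment its absolute value is thus at least $|\partial_v^kw(u)|$. A finite difference of order $k$ on that half gives $|\partial_v^kw(u)|\le C\delta/t^k$. Since $\Psi$ is Lipschitz and $t$ is bounded, the integrand of (4) at $u$ is at most $C\delta/t^2$.

By (F3), the points at distance less than $\sqrt\delta$ from $Z$ contribute at most $C\sqrt\delta$. Those at distance between $2^i\sqrt\delta$ and $2^{i+1}\sqrt\delta$ contribute at most $C2^{-i}\sqrt\delta$. Summation over $i\ge0$ finishes the proof. ∎

**Proof of Theorem 3.1.** Regard $e_X$, for $j=n-1$, as the function $\xi\mapsto e_X(\xi^\perp)$ on $S^{n-1}$. Put $I_\phi(X)=J(e_X)$. This invariant is additive and $O(n)$-invariant.

In a Verdier family, $e_{X_y}-e_{X_{y'}}$ is a linear combination of the indicator functions of its nonzero level sets, with bounded coefficients. These level sets form finitely many definable families. If one of them contains a ball of small radius $\rho$, Theorem 1.1 gives
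$$\rho^{n-1}\le C\rho^{n-2}|y-y'|,$$
so that $\rho\le C|y-y'|$. By Lemma 3.2,
$$|I_\phi(X_y)-I_\phi(X_{y'})|\le C|y-y'|^{1/2}$$
for $y,y'$ close. Hence $I_\phi\in\mathcal V_n^{1/2}$.

If $X$ is a polyhedral cone, the discontinuities of $e_X$ lie in great spheres, so $I_\phi(X)=0$.

If $X$ is a solid convex circular cone, $e_X$ equals $0$ on two antipodal caps and $1$ on the band between them. All principal curvatures of the boundaries of the caps equal one number $\kappa$, which takes every positive value as the aperture varies. Then $I_\phi(X)$ is a nonzero multiple of $\phi((n-2)\kappa^2)$. The linear map $\phi\mapsto I_\phi$ is therefore injective. ∎

**Remark.** By Theorem 2.1, no nonzero $I_\phi$ is $\theta$-regular for any $\theta>1/2$. The same proof as above shows that the $I_\phi$ are also locally Hölder in Whitney families when the structure is polynomially bounded.

## 4. Whitney's condition and generic wings

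Let $(Y,Z)$ be a pair of strata. Conditions $(a^*)$ and $(b^*)$ at a point of $Y$ require in particular the following ([NT], [CM, Section 4]). For a generic hypersurface $W$ containing $Y$, the intersection $Z\cap W$ is transverse near that point, and is $(a)$-regular, respectively $(b)$-regular, along $Y$ there.

**Theorem 4.1. —** *Let $X\subset\mathbb R^2\times\mathbb R^3$ be the algebraic hypersurface*
$$x_3^3+(x_1^2+x_2^2)^2x_3=(x_1^2+x_2^2)(y_1^2+y_2^2)(y_1x_2-y_2x_1),$$
*and let $Y=\mathbb R^2\times\{0\}$. Then $X\setminus Y$ is smooth, and $(Y,X\setminus Y)$ is a Whitney stratification. For every $c\in\mathbb R^2\setminus\{0\}$, the section of $X\setminus Y$ by*
$$W_c=\{x_3=c_1x_1+c_2x_2\}$$
*fails condition $(a)$ along $Y$ at the origin. The stratification is therefore neither $(a^*)$- nor $(b^*)$-regular.*

**Proof.** Put
$$\rho^2=x_1^2+x_2^2,\qquad q=y_1x_2-y_2x_1,\qquad F=x_3^3+\rho^4x_3-\rho^2|y|^2q.$$
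On $X$, the terms $x_3^3$ and $\rho^4x_3$ have the same sign, so $|x_3|\le\rho|y|$. Hence $\rho>0$ on $X\setminus Y$. There
$$N:=|\nabla_xF|\ge\partial_{x_3}F=3x_3^2+\rho^4>0,$$
which proves smoothness.

Let $y$ stay in a bounded set. On $X\setminus Y$, Euler's identity gives
$$|\langle\nabla_xF,x\rangle|=2\rho^4|x_3|\le\rho^2N.\tag{5}$$
We also have
$$\rho^2|y|^2|q|=|x_3|(x_3^2+\rho^4)\le C\rho N,$$
$$\rho^2|y|^2|y_1x_1+y_2x_2|=|x_1\partial_{x_2}F-x_2\partial_{x_1}F|\le\rho N.$$
Since $q^2+(y_1x_1+y_2x_2)^2=\rho^2|y|^2$, it follows that $\rho^2|y|^3\le CN$. Consequently
$$|\nabla_yF|\le3\rho^3|y|^2=3\rho^{1/3}\,(\rho^2|y|^3)^{2/3}(\rho^4)^{1/3}\le C\rho^{1/3}N.\tag{6}$$
A secant from $Y$ to $(y,x)$ is the orthogonal sum of $(0,x)$ and a vector of $Y$. So (5) and (6) give condition $(b)$.

Now consider the arc
$$y=t^2(c_2,-c_1),\qquad x=t^3(c_2,-c_1,0),\qquad t>0.$$
It lies in $(X\setminus Y)\cap W_c$, and $q=0$ on it. Along this arc,
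$$dF=t^{12}|c|^4\big(dx_3-c_1dx_1-c_2dx_2+t\,(c_1dy_1+c_2dy_2)\big).\tag{7}$$
Thus $W_c$ is transverse to $X$ at these points, and the tangent space of the intersection is
$$W_c\cap\{c_1y_1+c_2y_2=0\}.$$
This space does not depend on $t$ and does not contain $Y$, so $(a)$ fails at the origin. The $W_c$ form a dense open set of hyperplanes containing $Y$, which proves the last assertion. ∎

**Remark.** Let $P=Y\oplus\mathbb R(-c_1,-c_2,1)$. By (7), the arc lies in the polar variety of the projection onto $P$. Its direction normal to $Y$ lies in $P^\perp$. So the conclusions of [CM, Proposition 4.1 and Theorem 4.10(i)] fail for this Whitney stratification. Its polar invariants are nevertheless Hölder along $Y$, by Corollary 1.2.

## Appendix. Polyhedral cones and spherical valuations

The spherical Hadwiger theorem assumes continuity for the Hausdorff metric, which we do not have. We show that the signed cone identity and the averaging argument of Wang and Wu [WW, Section 3] apply under our hypothesis. Since we allow reflections, the averaging step is short.

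**Proposition A.1. —** *Let $\mu$ be an $O(j)$-invariant valuation on $S^{j-1}$ with property $(H_\theta)$ for some $\theta>0$. Suppose that $\mu(S^{j-1})=0$ and that $\mu$ vanishes on spherical polytopes of dimension less than $j-1$. Then $\mu$ vanishes on all spherical polytopes.*

**Proof.** For linearly independent unit vectors $v_1,\dots,v_j$, let $[v_1,\dots,v_j]$ be the spherical simplex they span. Put
$$c(v_1,\dots,v_j)=\operatorname{sign}\det(v_1,\dots,v_j)\;\mu([v_1,\dots,v_j]).$$
Nearby simplices form a motion, so $c$ is continuous on independent tuples. It is also bounded. Indeed, the coordinate orthants cut a simplex into pieces which can be triangulated with a bounded number of simplices. Each orthant is bounded in a central projection chart, where Remark 2.3 and $(H_\theta)$ apply.

Let $v_0,\dots,v_j$ be unit vectors, any $j$ of which are independent. Put
$$d_i=(-1)^i\det(v_0,\dots,\widehat{v_i},\dots,v_j),\qquad \Sigma_i=[v_0,\dots,\widehat{v_i},\dots,v_j].$$
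The solutions $(t_i)$ of $x=\sum t_iv_i$ form a line with direction $(d_i)$, and the nonnegative solutions form an interval in it.

Take $x$ outside the hyperplanes spanned by $j-1$ of the $v_i$. The endpoints of the interval then correspond to the indices $i$ with $x\in\Sigma_i$. An endpoint is a left one if $d_i>0$ and a right one if $d_i<0$. If the $d_i$ have both signs, the interval is bounded or empty. Otherwise it is a half-line. In both cases $\sum_i\operatorname{sign}(d_i)1_{\Sigma_i}(x)$ does not depend on $x$. The hypotheses on $\mu$ now give
$$\sum_{i=0}^j(-1)^i\,c(v_0,\dots,\widehat{v_i},\dots,v_j)=0.$$

Integrate this identity in $v_0$ over the sphere. For $i\ge1$, the reflection in the span of the $v_l$ with $l\ne0,i$ changes the sign of the $i$-th term, so its integral is zero. Only the term $i=0$ remains, and $c(v_1,\dots,v_j)=0$. We conclude by triangulation. ∎

**Corollary A.2. —** *For every $\theta>0$, each $I\in\mathcal V_n^\theta$ agrees on convex polyhedral cones with a linear combination of $\sigma_0,\dots,\sigma_n$.*

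**Proof.** The matrix $(\sigma_i(\mathbb R^j))$ is unitriangular. After subtracting a combination of the $\sigma_i$, we may therefore assume that $I(\mathbb R^j)=0$ for $0\le j\le n$. The associated valuation $\mu$ has property $(H_\theta)$, by Proposition 2.5.

Suppose that $I$ vanishes on polyhedral cones of dimension less than $j$. Proposition A.1 then applies to the restriction of $\mu$ to $S^{j-1}$. By $O(n)$-invariance, $I$ vanishes on all polyhedral cones of dimension $j$. Induction on $j$ finishes the proof. ∎
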